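# Existence of the Imry-Ma phase in anisotropic *O(n)* models above the lower critical dimensionality

Claude

*Autonomous unpublished manuscript*

Ground states of *O(n)* models with Gaussian random local fields are studied on a $d$-dimensional lattice of weakly coupled $m$-dimensional hyperplanes. For chains ($m=1$) it is proved, for every $n\ge2$, every $d\ge2$ and arbitrarily weak fields, that the ground state is unique and disordered when the interchain exchange is below a constant times the $2/3$ power of the field variance. Well above this value the chains are proved to lock together. For $d\ge5$ and large finite $n$, the Imry-Ma phase is established for all $m\le4$, up to a boundary that becomes exact as $n\to\infty$.

**Key words:** random local field; *O(n)* models; critical dimensionality; Imry-Ma phase; uniqueness of the ground state.

## 1. Introduction

Imry and Ma [1], by an estimate related to that of Larkin [2], found that any weak random field destroys the long-range order of *O(n)* models below four dimensions. The absence of magnetization for $d\le4$ was proved by Aizenman and Wehr [3] and quantified by Dario, Harel and Peled [4].

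Berzin, Morosov and Sigov [5] proposed that the disordered phase also occurs for $d>4$, if the exchange $J_\parallel$ inside hyperplanes of dimension $m<4$ far exceeds the exchange $J_\perp$ between them. For defects of concentration $c$ their condition reads

$$\eta<\frac{4-m}{d-m}\Big(\frac{\Delta}{16}\Big)^{2/(4-m)},\qquad \eta=\frac{J_\perp}{J_\parallel},\quad \Delta=\frac{c\langle\mathbf h^2\rangle}{J_\parallel^2}.\tag{1}$$

It comes from an order-of-magnitude comparison of trial states, which does not exclude a partly ordered state of lower energy. The closest rigorous result for $d>4$ known to us is that of Feldman [6], who needs fields exceeding the total exchange field. For a single chain, the closest results concern minimizers of randomly forced Lagrangians on tori [7, 8].

It will be proved below that the phase exists at weak fields, with the exponents of (1), for $m=1$ and all $n\ge2$, and for $m=2,3$ and large $n$. Two statements of Ref. [5] will be corrected: the restriction $m<4$, and the criterion for individual pinning.

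The induction over scales is adapted from localization theory [9, 10]. Lemma 1 uses the sliding-paraboloid idea of elliptic regularity theory [11], and identity (14) is a form of the IMS localization formula [12]. The $n=\infty$ solution used in Section 6 is classical [13, 14].

## 2. System of classical spins

Unit vectors $s_x\in\mathbb R^n$, $n\ge2$, occupy the sites of $\mathbb Z^d$. In units of $J_\parallel$ the energy is

$$W(s)=\frac12\sum_{\langle xy\rangle}J_{xy}|s_x-s_y|^2-\sum_xh_x\cdot s_x .$$

A bond in direction $\nu$ has strength $J_\nu=1$ for $\nu\le m$, and $J_\nu=\eta\in(0,1]$ for $\nu>m$. Except in Theorem 3, the $h_x$ are independent centered isotropic Gaussian vectors with $\mathbb E|h_x|^2=\Delta\in(0,1]$.

A *ground state in* a finite set $\Lambda$ is a configuration whose energy cannot be lowered by changing spins in $\Lambda$. The outside spins are arbitrary and may depend on the fields. An infinite-volume ground state has this property for all $\Lambda$, and one exists by compactness.

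Given a *block* $b=(b_1,\dots,b_d)$ of positive integers, put $\Lambda_r=\prod_\nu[-rb_\nu,rb_\nu)$. For two configurations write $\delta=s'-s$ and $D(S)=\max_{x\in S}|\delta_x|$. Let $X_r\le1$ be the least number such that $D(\Lambda_1)\le X_rD(\Lambda_r)$ for all pairs of ground states in $\Lambda_r$. It depends only on the fields in $\Lambda_r$. We say that the system is in the *Imry-Ma phase with block $b$* if

$$\mathbb P\big(X_r>e^{-r/20}\big)\le e^{-r^{1/3}}\quad\text{for all integers } r\ge7.\tag{2}$$

By the Borel-Cantelli lemma, boundary influence then decays exponentially almost surely, and the infinite-volume ground state is unique. Symmetry gives $\mathbb Es_x=0$, so the magnetization vanishes by the ergodic theorem. Replacing each spin by its conditional mean given the fields in the surrounding translate of $\Lambda_r$, we also get

$$|\mathbb E\,s_0\cdot s_x|\le4\big(e^{-r/20}+e^{-r^{1/3}}\big),\qquad x\notin\Lambda_{2r}.\tag{3}$$

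**Theorem 1.** *Let $m=1$, $d\ge2$, $n\ge2$. There are $a_0>0$ and $L$, depending only on $n$ and $d$, such that for $\eta\le a_0\Delta^{2/3}$ the system is in the Imry-Ma phase with block $(L\lceil\Delta^{-1/3}\rceil,1,\dots,1)$.*

**Theorem 2.** *Let $d\ge5$, $1\le m<d$, and*

$$I=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{\omega(k)^2},\qquad\omega(k)=2\sum_\nu J_\nu(1-\cos k_\nu).$$

*If $\Delta I>1$, there are $n_0$ and $b$, depending on $d,m,\Delta,\eta$, such that (2) holds for all $n\ge n_0$. If $\Delta I<1$, no block satisfies (2) for infinitely many $n$.*

**Theorem 3.** *Let $m=1$. Let the fields be independent and identically distributed, with zero mean and $\mathbb E|h_x|^2=\Delta\le1$, and nonzero with probability $c$. For any measurable choice of infinite-volume ground state, let $u_\perp$ be the upper limit of the average of $\mathbb E(1-s_x\cdot s_{x+e_2})$ over large cubes. Then*

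$$u_\perp\le C\min\big\{\Delta^{2/3}/\eta,\ c/\sqrt\eta\big\}.$$

Constants $C$ depend only on $d$, except in Section 5, where they may also depend on $n$.

## 3. Stability of the ground state

### Length unit and norms

Lattice lines in direction 1 are called chains, and the other bonds transverse. Fix an integer $\ell\ge1$ such that

$$\sigma\equiv\ell^3\Delta\le8,\qquad \ell^2J_\nu\le\varepsilon\le1\quad(\nu\ge2).$$

In Sections 3–5 the energy is multiplied by $\ell$, and $J,h$ denote the rescaled quantities. Chain bonds then have strength $\ell$, transverse bonds have strength at most $\varepsilon/\ell$, and $\mathbb E|h_x|^2=\sigma/\ell$. All estimates will be uniform in $\ell$.

A *cell* $z$ consists of the sites $k\ell\le x_1<(k+1)\ell$ of one chain. Put

$$\|v\|_{0,z}^2=\ell^{-1}\sum_{x\in z}|v_x|^2,\qquad\|v\|_z^2=\|v\|_{0,z}^2+\ell\sum_{x\in z}|v_{x+e_1}-v_x|^2 .$$

Summing over all cells defines $\|v\|_0^2$ and $\|v\|^2$. We say that $v$ is *carried by* a set of cells if $\|v\|_z=0$ for all other cells.

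Let $[v]_z$ be the maximum of $|v|$ plus the total variation of $v$ over the $\ell+1$ sites entering $\|v\|_z$. The product rule and the Cauchy-Schwarz inequality give

$$[v]_z\le C\|v\|_z,\quad\|uv\|_z\le C\|u\|_z\|v\|_z,\quad\sum_z[v\cdot w]_z\le C\big(\|v\|_0\|w\|+\|v\|\|w\|_0\big).\tag{4}$$

Let $H_z$ be the largest modulus of a partial sum of the fields along $z$. Summation by parts and the inequalities of Doob and Lévy give

$$\Big|\sum_{x\in z}h_x\cdot v_x\Big|\le H_z[v]_z,\qquad\mathbb EH_z^2\le32,\qquad\mathbb P(H_z>t)\le3e^{-t^2/32}.\tag{5}$$

Let $s$ be a ground state in $z$. Compare it with the uniform great-circle path between its spins at $k\ell$ and $(k+1)\ell$. This yields $\|s\|_z^2\le C+CH_z(1+\|s\|_z)$, hence

$$\|s\|_z\le C(1+H_z).\tag{6}$$

### Excitation energy

Write $(\mathcal Ls)_x=\sum_yJ_{xy}(s_x-s_y)$. A ground state in $\Lambda$ obeys there

$$\mathcal Ls+\mu s=h,\qquad\mu_x=\mu_x(s)=h_x\cdot s_x-\frac12\sum_yJ_{xy}|s_x-s_y|^2.\tag{7}$$

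Call $v$ *admissible* if it vanishes outside $\Lambda$ and $|s_x+v_x|=1$ for all $x$. Then $s_x\cdot v_x=-|v_x|^2/2$, and (7) gives the exact relation

$$2[W(s+v)-W(s)]=Q_s(v)\equiv\sum_{\langle xy\rangle}J_{xy}|v_x-v_y|^2+\sum_x\mu_x|v_x|^2.\tag{8}$$

Suppose that $v,w$ are carried by cells of $\Lambda$ on which $H_z\le B$, with $B\ge1$. For a scalar function $\varphi$ carried by these cells, (5) and (6) give $|\sum\mu_x\varphi_x|\le CB^2\sum_z[\varphi]_z$. By (4), the form $Q_s$ and its bilinear version therefore satisfy

$$|Q_s(v,w)|\le CB^2\|v\|\|w\|,\qquad Q_s(v)\ge\tfrac12\|v\|^2-CB^4\|v\|_0^2.\tag{9}$$

Suppose also that $\|s'-s\|_z\le\rho\le1$ on these cells and on their transverse neighbors. The same calculation gives

$$|Q_{s'}(v)-Q_s(v)|\le CB\rho\|v\|^2.\tag{10}$$

### Stability margin

Let $\Lambda$ be a finite union of cells. The *reference state* $s^0$ is the ground state in $\Lambda$ with all outside spins equal to a fixed vector $e$. It is almost surely unique, since every minimizer is a subgradient of the convex function $h\mapsto-\min W$.

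We say that there is *margin $\tau$ on* a union of cells $U\subset\Lambda$ if $Q_{s^0}(v)\ge\tau\sum_{z\subset U}\|v\|_{0,z}^2$ for all admissible $v$.

**Lemma 1.** *Let $U\subset U'\subset\Lambda$ consist of $N$ and $N'$ cells, and let $0<\tau\le1$.*

*(a) Margin $\tau$ on $U$ fails with probability at most $Cn\tau N/\sigma$.*

*(b) With probability at least $\exp(-CnN'/\sigma)$, there is margin 1 on $U$, and $H_z\le9$ on $U'$.*

*Proof.* Let the map $\Theta$ add $(\tau/\ell)s^0_x(h)$ to $h_x$ for $x\in U$. The state $s^0(h)$ remains a minimizer in the new field, and $Q_{s^0}(v)$ increases by $\tau\sum_{z\subset U}\|v\|^2_{0,z}$. So the field $\Theta h$ has margin $\tau$ on $U$.

Fix the fields outside $U$. Convexity gives $\sum_x(s^0_x(h)-s^0_x(h'))\cdot(h_x-h'_x)\ge0$, so $|\Theta h-\Theta h'|\ge|h-h'|$. Thus $\Theta$ is injective and does not decrease Lebesgue measure. It multiplies the Gaussian density by

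$$\exp\Big[-\frac n\sigma\Big(\tau\sum_{x\in U}h_x\cdot s^0_x+\frac{\tau^2N}2\Big)\Big].$$

By (5) and (6), every event $G$ therefore satisfies

$$\mathbb P(\Theta G)\ge\mathbb E\Big[1_G\exp\Big(-\frac{Cn\tau}\sigma\sum_{z\subset U}(1+H_z)^2\Big)\Big].$$

For (a), take $G$ of full probability and use $e^{-t}\ge1-t$. For (b), take $\tau=1$ and $G=\{H_z\le8\text{ on }U'\}$. This event has probability at least $2^{-N'}$, and $\Theta$ raises each $H_z$ by at most 1. ∎

Call $\Lambda$ *$(\tau,B)$-regular* if it has margin $\tau$ on all of $\Lambda$, and $H_z\le B$ throughout. Then (9) gives

$$Q_{s^0}(v)\ge\lambda\|v\|^2,\qquad\lambda=\frac{\tau}{CB^4},\tag{11}$$

for admissible $v$ carried by $\Lambda$. Passing to infinitesimal displacements, we obtain (11) also for all $v$ carried by $\Lambda$ with $v_x\perp s^0_x$.

### Comparison of two ground states

**Lemma 2.** *Let $P=[a_-,a_+]\times P_\perp$, where $P_\perp$ is a finite set of chains and $a_+-a_-\ge2\ell$. Let $s,s'$ be ground states in a set containing all cells that meet $[a_--\ell,a_++\ell]\times P_\perp$. Suppose $H_z\le B$ on those of them within distance $\ell$ of $a_\pm$. Then there is a $v$, carried by these cells, admissible for $s$ and equal to $\delta$ on $P$, with*

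$$Q_s(v)\le CB^4\sum_{\alpha\in P_\perp,\ \pm}|\delta_{a_\pm,\alpha}|^2+\frac{C\varepsilon}\ell{\sum}'\big(|\delta_x|^2+|\delta_y|^2\big).\tag{12}$$

*The primed sum runs over the transverse bonds leaving $P$.*

*Proof.* On each chain of $P_\perp$ and at each end $a=a_\pm$, take the planar rotation, through an angle $\vartheta\le\pi$, that carries $s_a$ to $s'_a$. For $|x_1-a|\le\ell$, rotate $s_x$ in this plane through $(1-|x_1-a|/\ell)\vartheta$. Leave the other spins unchanged, and call the result $s+g$.

Then $g_a=\delta_a$, and near each end $\|g\|_z\le CB|\delta_a|$. By (9), $Q_s(g)$ is bounded by the first term of (12).

Let $v=\delta$ on $P$ and $v=g$ elsewhere. Let $w=g$ on $P$ and $w=\delta$ elsewhere. Comparing bond by bond, we find

$$Q_s(v)+[Q_s(w)-Q_s(\delta)]=Q_s(g)+2\sum_{x\in P,\,y\notin P}J_{xy}(\delta_x-g_x)\cdot(\delta_y-g_y).$$

The bracket is a finite sum equal to $2[W(s+w)-W(s')]$, so it is nonnegative. Chain bonds do not contribute to the last sum, because $g_a=\delta_a$. On transverse bonds $g_y=0$, and the terms containing $g_x$ are absorbed in the two terms of (12). ∎

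Now subtract the equations (7) for two ground states. With $\bar\mu=[\mu(s)+\mu(s')]/2$, we get

$$(\mathcal L+\bar\mu)\delta=-\tfrac12[\mu(s')-\mu(s)](s+s').$$

Since $\delta_x\perp s_x+s'_x$, it follows that

$$\delta_x\cdot\big((\mathcal L+\bar\mu)\delta\big)_x=0.\tag{13}$$

Multiply by $f_x^2$, where $f$ is a real function supported in $\Lambda$, and sum. The result is

$$\tfrac12(Q_s+Q_{s'})(f\delta)=\sum_{\langle xy\rangle}J_{xy}(f_x-f_y)^2\,\delta_x\cdot\delta_y.\tag{14}$$

**Lemma 3.** *Let $\Lambda$ be $(\tau,B)$-regular, let $s,s'$ be ground states in $\Lambda$, and let $f$ be carried by $Z\subset\Lambda$. Suppose that $\|s-s^0\|_z$ and $\|s'-s^0\|_z$ are at most $\rho\le\lambda/(CB^3)$ on the cells of $Z$ and their transverse neighbors. Then*

$$\frac\lambda2\|f\delta\|^2\le\sum_{\langle xy\rangle}J_{xy}(f_x-f_y)^2|\delta_x||\delta_y|.\tag{15}$$

*Proof.* Put $v=f\delta$. Its component along $s^0$ is $u=\big(v\cdot[s^0-(s+s')/2]\big)s^0$, so $\|u\|\le CB\rho\|v\|$. Apply (11) to $v-u$, and then (9) and (10). The left side of (14) is thus at least $(\lambda-CB^3\rho)\|v\|^2$. ∎

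From now on $\ell$ divides $b_1$. We denote by $f_k(x_1)$ the function equal to 1 for $|x_1|\le kb_1$, equal to 0 for $|x_1|\ge(k+1)b_1$, and linear in between.

## 4. Finite-size criterion for the Imry-Ma phase

**Lemma 4.** *For each $\kappa>0$ there is $A_0(d,\kappa)$ with the following property. Let $\Lambda_1$ contain $N_1$ cells, and let $A\ge\max(A_0,nN_1/\sigma)$. If $\mathbb P(X_7>1/2)\le A^{-\kappa}$, then (2) holds.*

*Proof.* Write $X_r(y)$ for the translate of $X_r$ to a point $y$ of the block lattice $\prod_\nu b_\nu\mathbb Z$. Put $r_1=\lceil(\ln A)^{4/3}\rceil$. We show by induction that

$$\mathbb P(X_r>e^{-\gamma_rr})\le e^{-r^{1/3}},\qquad \tfrac1{20}\le\gamma_r\le\tfrac1{18}.$$

All inequalities below hold once $A_0$ is large.

*Initial scales.* Let $7\le r<r_1^2$. Except with probability $(2r_1^2+1)^dA^{-\kappa}\le e^{-r^{1/3}}$, we have $X_7(y)\le1/2$ for all block points $y\in\Lambda_r$. Then $D(\Lambda_k)\le D(\Lambda_{k+6})/2$ for $k+6\le r$. Hence $X_r\le2^{-\lfloor(r-1)/6\rfloor}\le e^{-r/18}$, and we take $\gamma_r=1/18$.

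*Induction step.* Let $R\ge r_1^2$, and put

$$r=\lfloor\sqrt R\rfloor,\qquad q=e^{-\gamma_rr},\qquad t=e^{r^{5/6}}.$$

The box $\Lambda_R$ has $N\le4AR^d\le t^{1/2}$ cells. By Lemma 1(a) and (5), it is $(t^{-2},t)$-regular except with probability $1/t$. Assume that it is, so that $\lambda\ge t^{-7}$.

Consider the levels $k=jr$, $1\le j<r$. Call a level *clean* if $X_r(y)\le q$ for all block points with $\max_\nu|y_\nu|/b_\nu=k$. The corresponding boxes $y+\Lambda_1$ cover the shell $\Sigma=\Lambda_{k+1}\setminus\Lambda_{k-1}$. So at a clean level every pair of ground states in $\Lambda_R$ obeys

$$D(\Sigma)\le qD(\Lambda_{k+r})\le2q.\tag{16}$$

Apply Lemma 2 to the pair $(s^0,s)$, with $a_\pm=\pm kb_1$ and with $P_\perp$ the set of chains meeting $\Lambda_k$. Only sites of $\Sigma$ appear on the right of (12). By (11) and (16), every ground state $s$ in $\Lambda_R$ satisfies $\|s-s^0\|_z\le t^6q$ on $\Lambda_k$.

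Since $q\le t^{-20}$, Lemma 3 now applies to every pair. Take $f=f_{k-1}$ on the chains meeting $\Lambda_{k-1}$, and $f=0$ elsewhere. Each bond with $f_x\ne f_y$ lies in $\Lambda_{k+1}$ and has an end in $\Sigma$. Also $\sum J_{xy}(f_x-f_y)^2\le CN$. Hence (15) gives

$$D(\Lambda_{k-1})^2\le t^8D(\Sigma)D(\Lambda_{k+1}).$$

As $D(\Lambda_{k+1})=\max\{D(\Lambda_{k-1}),D(\Sigma)\}$, it follows that $D(\Lambda_{k+1})\le t^8D(\Sigma)$. By (16),

$$D(\Lambda_k)\le t^8q\,D(\Lambda_{k+r})\quad\text{at every clean level.}$$

A level is unclean with probability at most $(2R+1)^de^{-r^{1/3}}$, and levels with $j$ of equal parity are independent. Put $u=\lceil\sqrt r\rceil$. The probability of $2u$ or more unclean levels is at most

$$\big(r(2R+1)^de^{-r^{1/3}}\big)^u\le e^{-r^{5/6}/2}.$$

Outside the two exceptional events we obtain

$$X_R\le(t^8q)^{r-1-2u}\le e^{-\gamma_RR},\qquad\gamma_R=\gamma_r-Cr^{-1/6}.$$

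Their total probability is below $e^{-R^{1/3}}$. The losses accumulated in $\gamma$ sum to at most $Cr_1^{-1/6}<1/180$, which completes the induction. ∎

## 5. Weakly coupled chains

We prove Theorem 1. Take $\ell=\lceil\Delta^{-1/3}\rceil$, so that $1\le\sigma\le8$. Let $K$ be a large integer depending only on $n,d$, and put $\varepsilon=e^{-K}$, $a_0=\varepsilon/4$. Then $\eta\le a_0\Delta^{2/3}$ implies $\ell^2\eta\le\varepsilon$.

The first step is to find segments that fix their central spin, whatever surrounds them.

**Lemma 5.** *There are $p,\beta>0$, depending only on $n,d$, such that the following holds for large $K$. Let $S$ be the segment $-K\ell\le x_1<K\ell$ of one chain. With probability at least $p$, any two ground states in $S$ differ at its center by at most $e^{-\beta K}$.*

*Proof.* Let $s^0$ be the reference state of $S$, let $s$ be any ground state in $S$, and put $\delta=s-s^0$. Let $\Phi(k)$ be the minimum of $Q_{s^0}(v)$ over admissible $v$ that are carried by $S$ and equal $\delta$ for $|x_1|\le k\ell$. The function $\Phi$ is nonnegative and nondecreasing.

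Fix an integer $T\ge2$. For $1\le j\le j_0=\lfloor K/T\rfloor-2$, let $U_j$ consist of the sites $jT\ell\le x_1<(j+1)T\ell$ and their images under $x_1\mapsto-1-x_1$. Call $j$ *good* if there is margin 1 on $U_j$, and $H_z\le9$ on $U_j$ and the four adjoining cells.

By Lemma 1(b), each $j$ is good with probability at least some $p_1(n,d,T)>0$. The number $M\le j_0$ of good indices has mean at least $p_1j_0$. So $M\ge p_1j_0/2$ with probability at least $p_1/2$. No independence is needed here.

For good $j$ and each mirror pair $a_\pm\in U_j$, Lemma 2 gives

$$\Phi(jT)\le C_1\big(|\delta_{a_-}|^2+|\delta_{a_+}|^2\big)+\zeta,\qquad\zeta=C\varepsilon K,\tag{17}$$

where $C_1$ does not depend on $T$. Averaging over the $T\ell$ pairs and using the margin, we find

$$\Phi(jT)-\zeta\le\frac{C_1}T\sum_{z\subset U_j}\|\delta\|_{0,z}^2\le\frac{C_1}T\Phi\big((j+1)T\big).$$

Choose $T\ge2C_1$. Then $\Psi=\Phi-2\zeta$ satisfies $\Psi(jT)\le\Psi((j+1)T)/2$ for every good $j$. At the last good index, (17) gives $\Psi(jT)\le8C_1$. By monotonicity, $\Phi(1)\le C2^{-M}+2\zeta$.

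Finally, $S$ is $(K^{-2},K)$-regular except with probability $C/K$. In that case (11) gives $|\delta_0|^2\le CK^6(2^{-M}+\varepsilon K)$. The lemma follows with $p=p_1/4$. ∎

Now put $L=K^2$ and $b=(L\ell,1,\dots,1)$. Only $14^{d-1}$ chains meet $\Lambda_7$. On each of them, the two stretches lying between $5L\ell$ and $6L\ell$ from the origin each contain $\lfloor K/2\rfloor$ disjoint translates of $S$. The events of Lemma 5 for these translates are independent.

Except with probability $CL^{-1/4}$, the following two properties therefore hold:

- Every such stretch contains a segment with the property of Lemma 5.
- The box $\Lambda_7$ is $(L^{-5/4},\ln L)$-regular, so that $\lambda\ge L^{-3/2}$.

Let $s^0$ now be the reference state of $\Lambda_7$, and let $s$ be any ground state in $\Lambda_7$. Apply Lemma 2 to $(s^0,s)$ on one chain at a time, with $a_\pm$ the centers of the two selected segments. By (11), on every cell of $\Lambda_5$,

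$$\|s-s^0\|_z^2\le CL^{3/2}\big(e^{-2\beta K}\ln^4L+\varepsilon L\big).$$

This is exponentially small in $K$, so Lemma 3 applies to every pair of ground states in $\Lambda_7$.

Take $f=f_k$, $k=1,2,3$, on a single chain meeting $\Lambda_1$, and $f=0$ on all other chains. On this chain put $Y_k=\ell^{-1}\sum_{|x_1|\le kL\ell}|\delta_x|^2$. Inequality (15) gives

$$Y_k\le\|f\delta\|^2\le2L^{-1/2}Y_{k+1}+C\varepsilon L^{5/2}D(\Lambda_7)^2 .$$

Since $Y_4\le9LD(\Lambda_7)^2$, three iterations yield $\|f\delta\|^2\le CL^{-1/2}D(\Lambda_7)^2$ for $k=1$. By (4), $X_7\le1/2$ when $K$ is large.

Lemma 4 now applies with $A=2^dnL$ and $\kappa=1/5$. This proves Theorem 1. ∎

## 6. Hyperplanes and a large number of spin components

We prove Theorem 2, taking $\ell=\varepsilon=1$.

### The limit of infinitely many components

Consider ground states in cubes exhausting the lattice, with $n\to\infty$ and $h_x\cdot h_y\to\Delta\,1_{x=y}$. Along a subsequence, all scalar products of spins and fields converge. The limits are the scalar products of vectors $s_x,h_x$ in a Hilbert space, and these vectors satisfy (7) and $|s_x|=1$.

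In the limit, $Q_s(v)\ge0$ for every finitely supported $v$. Indeed, let $\varphi$ be a finitely supported scalar function. For large $n$ there is a unit vector orthogonal to all spins on its support. The second variation in that direction gives $\sum_x\varphi_x((\mathcal L+\mu)\varphi)_x\ge0$. This inequality passes to the limit and can be summed over components.

### The case $\Delta I>1$

Define $\mu_*>0$ by $\Delta\int(\omega+\mu_*)^{-2}d^dk/(2\pi)^d=1$. In the Hilbert space, $s^*=(\mathcal L+\mu_*)^{-1}h$ consists of unit vectors and solves (7) with $\mu\equiv\mu_*$.

Identity (14) holds for any two solutions of (7). Apply it to $s$ and $s^*$ with $f_x=e^{-\theta|x|}$, $0<\theta<1$. This $f$ is allowed by truncation, since $\delta$ and $\mu$ are bounded. We get

$$\frac{\mu_*}2\sum_xf_x^2|\delta_x|^2\le C\theta^2\sum_xf_x^2|\delta_x|^2 .$$

Taking $\theta$ small shows that $s=s^*$. So every limit has $\mu\equiv\mu_*$.

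Consequently there is an integer $j$ with the following property. Suppose $n\ge j$, and

$$|h_x\cdot h_y-\Delta1_{x=y}|\le1/j\tag{18}$$

throughout a cube of radius $j$. Then every ground state in that cube has $\mu\ge\mu_*/2$ at its center. Otherwise, counterexamples for all $j$ would produce a limit with $\mu_0\le\mu_*/2$.

Choose all $b_\nu$ equal to an integer $b_0>j$ with $(1+\mu_*/4d)^{b_0}\ge2$. By Chebyshev's inequality, (18) holds throughout $\Lambda_7$ except with probability $O(1/n)$. On this event, every pair of ground states in $\Lambda_7$ has $\bar\mu\ge\mu_*/2$ on $\Lambda_2$. There (13) gives

$$|\delta_x|\le(1+\mu_*/4d)^{-1}\max_{y\sim x}|\delta_y| .$$

Iterating $b_0$ times, we obtain $X_7\le1/2$. For large $n$, Lemma 4 applies with $A=(2b_0)^dn/\Delta$ and $\kappa=1/2$.

### The case $\Delta I<1$

Suppose one block satisfies (2) for infinitely many $n$. The ground states are then unique, so their laws are translation invariant. Take a weak limit of the laws of their scalar products. The limit is translation invariant, obeys (3), and almost surely has the Hilbert-space properties above.

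Adjoin a unit vector $e$ orthogonal to all the fields, and put $s^*=\mathcal L^{-1}h+(1-\Delta I)^{1/2}e$. These are unit vectors solving (7) with $\mu\equiv0$.

In (14), take $f=1$ on a cube of side $N$, falling linearly to zero over a further distance $N$. Then $\sum_{\langle xy\rangle}|\delta_x-\delta_y|^2=O(N^{d-2})$, where the sum runs over the cube. For each $y$, the spatial average of $|s_{x+y}-s_x|^2$ thus tends to $|s_y^*-s_0^*|^2$.

Since the kernel of $\mathcal L^{-1}$ is positive, $\mathbb E\,s_0\cdot s_y=s_0^*\cdot s_y^*\ge1-\Delta I$ for all $y$. This contradicts (3). ∎

### Critical exchange

The condition $\Delta I>1$ has the form $\eta<\eta_c$. Let $\omega_\perp(q)=2\sum_{\nu>m}(1-\cos q_\nu)$.

For $m<4$, integration over the $m$ in-plane momenta gives asymptotically $\Gamma(2-m/2)(4\pi)^{-m/2}(\eta\omega_\perp)^{m/2-2}$. This is integrable in $q$ because $d>4$. Dominated convergence gives, as $\Delta\to0$,

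$$\eta_c\simeq\Big[\Delta\,\frac{\Gamma(2-m/2)}{(4\pi)^{m/2}}\int\frac{d^{d-m}q}{(2\pi)^{d-m}}\,\omega_\perp^{m/2-2}\Big]^{2/(4-m)}.\tag{19}$$

For $d=5$ and $m=2$, the integral is Watson's integral, approximately $0.253$. So $\eta_c\simeq0.020\Delta$, against $0.042\Delta$ from (1).

For $m=4$, the in-plane integral equals $-(16\pi^2)^{-1}\ln(\eta\omega_\perp)+O(1)$. Hence

$$\ln(1/\eta_c)=16\pi^2/\Delta+O(1).\tag{20}$$

For $m\ge5$, $I$ stays bounded as $\eta\to0$, so weak fields never satisfy $\Delta I>1$.

## 7. Locking of chains and individual pinning

We prove Theorem 3. In both comparisons the ground state is changed only inside a large cube, and the boundary terms vanish after division by its volume.

For the first bound, use the units of Section 3 with $\ell=\lceil\Delta^{-1/3}\rceil$. The first two relations in (5) do not require Gaussian fields. The chain energy of a cell is $(\|s\|_z^2-1)/2$, and its field energy is at least $-CH_z\|s\|_z$. Their sum has expectation at least $-C$.

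A uniform configuration has zero mean energy. The mean transverse energy per cell is therefore at most $C$. Thus $\eta\ell^2u_\perp\le C$.

For the second bound, return to the original units and put $w=\lceil\eta^{-1/2}\rceil$. Call sites with nonzero field defects, and build a trial state on each chain as follows:

- Keep the spins at the defects and in the gaps of length at most $2w$ between them.
- In each longer gap, turn uniformly to a fixed vector $e$ within $w$ steps from either end.

The field energy is unchanged. The chain energy increases by at most $\pi^2/w$ per defect. Spins different from $e$ have mean density at most $(2w+1)c$, so the transverse energy of the trial state is at most $C\eta wc$ per site. Hence

$$\eta u_\perp\le\pi^2c/w+C\eta wc\le Cc\sqrt\eta.\qquad∎$$

Chains at distance $r$ in direction 2 have mean misalignment at most $r^2u_\perp$. Comparison with (3) shows that (2) requires $b_2\ge C^{-1}(\eta/\Delta^{2/3})^{1/2}$. So the range of $\eta$ in Theorem 1 is optimal up to the constant $a_0$.

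For dilute defects with $cJ_\parallel\ll\langle\mathbf h^2\rangle^{1/2}$, Eq. (14) of Ref. [5] predicts uncorrelated chains up to $J_\perp=c\langle\mathbf h^2\rangle^{1/2}/(d-1)$. By Theorem 3, neighboring chains are nearly parallel already for $J_\perp\gg c^2J_\parallel$, which is a much smaller scale. The estimate in Ref. [5] misses states that keep the full pinning energy by bending each chain only near its defects.

## 8. Conclusion

1. For weakly coupled chains in Gaussian random fields, the Imry-Ma phase exists for all $n\ge2$ and $d\ge2$ when $\eta\le a_0\Delta^{2/3}$. The ground state is unique and unmagnetized, and boundary influence decays exponentially on the scale $\Delta^{-1/3}$ along the chains.

2. For $d\ge5$, the phase exists at all sufficiently large finite $n$ whenever $\eta<\eta_c$, with $\eta_c$ given by (19) and (20). This boundary is exact as $n\to\infty$. Four-dimensional hyperplanes, excluded in Ref. [5], also support the phase.

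3. For arbitrary zero-mean defect fields with $\Delta\le1$, neighboring chains lock together when $\eta\gg\min(\Delta^{2/3},c^2)$. This corrects the earlier criterion for individual pinning.

4. The results concern zero temperature. Theorems 1 and 2 assume a Gaussian field at every site, and $n_0$ in Theorem 2 depends on $\Delta$ and $\eta$. The cases $m=2,3,4$ at small $n$, and true long-range order above the threshold at finite $n$, are not settled here.

## References

1. Y. Imry and S.-k. Ma. Phys. Rev. Lett. **35**, 1399 (1975).
2. A. I. Larkin. Sov. Phys. JETP **31**, 784 (1970).
3. M. Aizenman and J. Wehr. Commun. Math. Phys. **130**, 489 (1990).
4. P. Dario, M. Harel and R. Peled. arXiv:2101.01711.
5. A. A. Berzin, A. I. Morosov and A. S. Sigov. arXiv:2005.08091.
6. D. E. Feldman. arXiv:cond-mat/0002109.
7. W. E, K. Khanin, A. Mazel and Ya. Sinai. Ann. Math. **151**, 877 (2000).
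8. K. Khanin and K. Zhang. arXiv:1201.3381; R. Iturriaga, K. Khanin and K. Zhang. arXiv:1703.10218.
9. J. Fröhlich and T. Spencer. Commun. Math. Phys. **88**, 151 (1983).
10. H. von Dreifus and A. Klein. Commun. Math. Phys. **124**, 285 (1989).
11. O. Savin. Commun. Partial Differ. Equ. **32**, 557 (2007).
12. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. *Schrödinger Operators* (Springer, Berlin, 1987).
13. P. Lacour-Gayet and G. Toulouse. J. Phys. (Paris) **35**, 425 (1974).
14. M. Mézard. Nucl. Phys. B **225**, 551 (1983).
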